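\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sca}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bou}{\mathbf{B}}

\title{Inner Lipschitz approximation without loss in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any o-minimal expansion of a real closed field, a continuous definable mapping $f$ on an arbitrary definable set is a uniform limit of definable $\cc^p$ mappings whose derivative is nowhere larger in norm than that of $f$. In particular, smoothing need not increase the local inner Lipschitz constants, nor the Lipschitz constant. If the precision is prescribed by a positive continuous definable function $\ep$, the bound on the derivative holds up to the factor $1+\ep$, which cannot be omitted. We also give $\cc^\infty$ versions, and we determine when the Lipschitz constant can be kept with such a variable precision.
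\end{abstract}

\maketitle

\section{Introduction}
A Lipschitz mapping on $\R^n$ can be smoothed by convolution at no cost for its Lipschitz constant. Convolution is not available in o-minimal geometry, and the constructions that replace it usually enlarge the derivative a little. The purpose of this article is to find out when this loss can be avoided.

A.~Fischer \cite{fischer} smoothed definable Lipschitz mappings with an arbitrarily small increase of the Lipschitz constant. He needed no increase for functions of one variable, nor for uniform approximation of bounded mappings. N.~Nguyen, A.~Valette and G.~Valette recently treated the inner metric \cite[Theorem 4.3]{nvv}. They work in a polynomially bounded structure on $\R$, with an inner Lipschitz definable mapping $f$ on a locally closed set. Given a positive continuous definable function $\ep$ and a constant $\mu>0$, they construct a definable $\cc^1$ mapping $g$ satisfying $|f-g|<\ep$ and
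\begin{equation}\label{eq_nvv}
|d_xg|\le \mathring L_f(x)+\mu,
\end{equation}
where $\mathring L_f(x)$ is the local inner Lipschitz constant of $f$ at $x$.

We show that \eqref{eq_nvv} holds with $\mu=0$ as soon as $\inf\ep>0$, hence always on compact sets (Theorem \ref{B}). For general $\ep$ this is false (Example \ref{ex_pointwise}), and we obtain instead (Theorem \ref{A})
\begin{equation}\label{eq_intro}
|d_xg|\le (1+\ep(x))\,\mathring L_f(x).
\end{equation}
The loss thus decays at any prescribed definable rate, and vanishes wherever $\mathring L_f$ does. Both theorems hold in every o-minimal structure, on every definable set, and with $g$ of class $\cc^p$ for any finite $p$. In fact, we bound $d_xg$ by the derivative of $f$ along the stratum of $x$, for any stratification on whose strata $f$ is $\cc^1$. In this form the theorems apply to all continuous definable mappings, over any real closed field, and to the Hilbert--Schmidt norm as well as to the operator norm.

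The proof in \cite{nvv} rests on partitions of unity with small derivatives, which do not exist for a variable $\mu$ (Remark \ref{rem_partition}). We use truncations in the target instead. Truncating real valued functions is classical, and so is smoothing by induction on the dimension of the singular locus (see \cite{escribano,fischer}). What makes the method work for mappings is that the components can be truncated separately, without enlarging the derivative, in a suitable moving frame (Lemma \ref{lem_rows}). A variant of Kurdyka's inequality \cite{kurdyka} then turns the remaining additive errors into multiplicative ones. For approximations with control of the derivative outside the definable setting, see \cite{cr,dm,dl}.

We derive $\cc^\infty$ approximations for structures with $\cc^\infty$ cell decomposition (Corollary \ref{cor_smooth}), and we remove the boundedness assumption from Fischer's result (Corollary \ref{cor_lip}). Finally, we prove that a real valued definable Lipschitz function has $\cc^1$ definable approximations with the same Lipschitz constant for every variable precision $\ep$ (Corollary \ref{cor_scalar}). In two or more variables, this fails for mappings and for $\cc^2$ approximations (Example \ref{ex_lip}).

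Throughout, $|\cdot|$ is the euclidean norm or the associated operator norm, $M^*$ is the transpose of a matrix $M$, and $\bou(x,r)$ is the open ball with center $x$ and radius $r$. The distance from $x$ to $A$ is written $d(x,A)$, with $d(x,\emptyset)=+\infty$, and $\pa A:=\overline A\setminus A$.

\section{Framework}
\subsection{O-minimal structures}
We fix an o-minimal structure $\D$ expanding a real closed field $R$. Cell decomposition, definable choice, curve selection and the Mean Value Theorem will be used freely \cite{coste,dries}. Connected means definably connected.

We write $\D^+(A)$ for the set of positive continuous definable functions on a definable set $A\subset R^n$. By a \emph{$\cc^p$ mapping on $A$} we mean a definable $\cc^p$ mapping $g$ on a definable open neighborhood of $A$. Its derivative $d_xg$ is defined on the whole of $R^n$, and we put $|g|_1:=|g|+|dg|$.

We need two approximation results. Let $U\subset R^n$ be open and definable, let $u:U\to R$ be definable, and let $\ep\in\D^+(U)$.
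\begin{enumerate}
\item[(E1)] If $u$ is continuous and $m$ is finite, there is a definable $\cc^m$ function $v$ on $U$ with $|u-v|<\ep$ \cite{tham}.
\item[(E2)] If $R=\R$, if $\D$ admits $\cc^\infty$ cell decomposition, and if $u$ is $\cc^1$, there is a definable $\cc^\infty$ function $v$ on $U$ with $|u-v|_1<\ep$.
\end{enumerate}
The second one is \cite[Theorem 4.8]{vv} if $\D$ is polynomially bounded. Otherwise $\exp$ is definable \cite{miller}, and it is proved in \cite{fischer_exp}.

From now on, $p$ is a positive integer. \emph{We also allow $p=\infty$ when $R=\R$, $\exp$ is definable and $\D$ admits $\cc^\infty$ cell decomposition.} In all cases (E1) holds for $m=p$.

\begin{lem}\label{lem_small}
Let $\eta$ be a positive definable function on a nonempty set $A\subset R^n$, locally bounded away from zero. There is a $1$-Lipschitz definable function $\zeta\ge0$ on $R^n$ such that $0<\zeta\le\eta$ on $A$. Moreover, there is a positive $\cc^p$ function $\rho$ on $U:=\{\zeta>0\}$ such that $|\rho|_1<\zeta$.
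\end{lem}
\begin{proof}
Take $\zeta(x):=\inf_{a\in A}(\eta(a)+|x-a|)$. By (E1), there is a $\cc^p$ function $\omega$ on $U$ that differs from $1+|x|+1/\zeta(x)$ by less than $1$. It is positive, and its sublevel sets are closed in $R^n$ and bounded. Hence
$$m(t):=\min\Big(\{1\}\cup\Big\{\frac{\zeta(x)}{1+|d_x\omega|}:\omega(x)\le t\Big\}\Big)$$
is positive and nonincreasing. The first assertion and (E1) give a $\cc^p$ function $a$ on $R$ with $0<a\le m$. As $a$ is bounded and definable, $a'$ tends to $0$ at $+\infty$, so that $|a'|$ is bounded on $[0,+\infty)$ by a constant $K$. The function $\rho:=(a\circ\omega)^2/(2K+2)$ satisfies $|\rho|_1<(a\circ\omega)(1+|d\omega|)\le\zeta$.
\end{proof}

\subsection{Tubular neighborhoods}\label{sect_tubes}
Given a submanifold $S$ of $R^n$, let $P^S_y$ be the orthogonal projection onto $T_yS$. If $S$ is definable and $\cc^{p+1}$, the closest point retraction $\pi:U_S\to S$ is well defined and $\cc^p$ on a definable open neighborhood $U_S$ of $S$ disjoint from $\pa S$, and $d_y\pi=P^S_y$ for $y\in S$ (see \cite{coste,escribano}). For $r\in\D^+(S)$, set
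$$U^r:=\{x\in U_S:|x-\pi(x)|<r(\pi(x))\},$$
and define $K^r$ in the same way with a non-strict inequality.

Let $V\subset U_S$ be a definable open neighborhood of $S$. If $r\le\frac12\min(1,d(\cdot,R^n\setminus V))$, then \emph{$K^r$ is contained in $V$ and is closed in $R^n\setminus\pa S$.} The inclusion is clear. Let $x(t)$ be a definable arc in $K^r$ tending to $x_0$. Then $\pi(x(t))$ has a limit $y_0\in\overline S$. If $y_0\in\pa S$, then $r(\pi(x(t)))\to0$ and $x_0=y_0$. Otherwise $|x_0-y_0|\le r(y_0)$, so that $x_0\in V$, and $x_0\in K^r$ by continuity of $\pi$.

\subsection{Norms of linear mappings}
For a linear mapping $M:R^n\to R^k$, we denote by $\|M\|$ the sum of the $j$ largest singular values of $M$, where $1\le j\le k$. \emph{Inequalities involving $\|\cdot\|$ are asserted for all $j$ simultaneously.} The case $j=1$ is the operator norm. These are norms, and
\begin{equation}\label{eq_norms}
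|M|\le\|M\|\le k|M|,\qquad \|LMJ\|\le|L|\,\|M\|\,|J|
\end{equation}
for linear mappings $L:R^k\to R^k$ and $J:R^m\to R^n$. See \cite[Chapter IV]{bhatia}; these facts pass from $\R$ to $R$ by the Tarski--Seidenberg principle. Over $\R$, Ky Fan's dominance theorem (loc.\ cit.) extends an inequality $\|M\|\le\|M'\|$ to all orthogonally invariant norms.

\section{Derivatives of definable mappings}
\begin{dfn}
A \emph{stratification} of a definable set $A\subset R^n$ is a finite partition $\sca$ of $A$ into definable $\cc^1$ submanifolds. It is \emph{adapted} to a definable mapping $f:A\to R^k$ if $f$ is $\cc^1$ on each stratum. We then set
$$d^\sca_xf:=d_x(f_{|Y})\circ P^Y_x,\qquad x\in Y\in\sca.$$
\end{dfn}
Adapted stratifications always exist, and no regularity condition is imposed on them. By \eqref{eq_norms}, replacing $Y$ with a submanifold of $Y$ through $x$ does not increase $\|d^\sca_xf\|$.

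For $R=\R$, let us relate this to the notions of \cite{nvv}. The inner distance $\mathring d_A(x,y)$ is the infimum of the lengths of the continuous definable arcs joining $x$ to $y$ in $A$. A mapping is \emph{inner Lipschitz} if it is Lipschitz for $\mathring d_A$; it is then continuous \cite[Lemma 3.3]{nvv}. The number $\mathring L_f(x)$ is the infimum of the constants $C$ such that $|f(a)-f(b)|\le C\mathring d_A(a,b)$ for all $a,b\in A$ close to $x$. Differentiating $f$ along arcs of the stratum of $x$, we get
\begin{equation}\label{eq_inner}
|d^\sca_xf|\le\mathring L_f(x).
\end{equation}
On the other hand, a $\cc^1$ mapping $g$ on $A$ satisfies $\mathring L_g(x)\le|d_xg|$, and it is inner $L$-Lipschitz if $|dg|\le L$ on $A$.

We return to an arbitrary $R$ and prove three lemmas. The first one will allow us to truncate each component of a mapping separately.

\begin{lem}\label{lem_rows}
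Let $B$ and $N$ be $k\times n$ matrices. Assume that the rows of $B$ are orthogonal to one another and to all the rows of $N$. Then $\|B+TN\|\le\|B+N\|$ for every diagonal matrix $T$ with entries in $[-1,1]$.
\end{lem}
\begin{proof}
By convexity, we may assume that the diagonal entries $t_i$ of $T$ are $\pm1$. Let $E$ be the span of the rows of $B$ whose index satisfies $t_i=-1$, and let $O$ be equal to $-I$ on $E$ and to $I$ on $E^\perp$. Then $BO=TB$ and $NO=N$. Consequently $B+TN=T(B+N)O$, and both $T$ and $O$ are orthogonal.
\end{proof}

Next comes a variant of Kurdyka's inequality \cite{kurdyka}. We give the usual argument along an arc, since we need the result for mappings, on unbounded sets, and over $R$.

\begin{lem}\label{lem_kurdyka}
Let $F:W\to R^k$ be a definable $\cc^1$ mapping on an open set. There are $\tau>0$ and a continuous definable function $\Psi$ on $[0,\tau]$, of class $\cc^p$ on $(0,\tau]$, with $\Psi(0)=0$ and $\Psi'$ positive and nonincreasing, such that
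$$(1+|x|)^2\,\Psi'(|F(x)|)\,|d_xF|\ge1\qquad\text{whenever }0<|F(x)|<\tau.$$
\end{lem}
\begin{proof}
We may assume that $|F|$ takes all small positive values, since otherwise the inequality is vacuous for small $\tau$. Let $\phi(t)$ be the infimum of $(1+|x|)^2|d_xF|$ on $\{|F|=t\}$. Choose a definable arc $\gamma$ with
$$|F(\gamma(t))|=t,\qquad (1+|\gamma(t)|)^2|d_{\gamma(t)}F|\le\phi(t)+t.$$
For small $t>0$, the bounded functions $b_i:=\gamma_i/(1+|\gamma_i|)$ are monotonic and $\cc^p$. Put
$$\Psi(t):=\sqrt t+2\sum_{i=1}^n|b_i(t)-b_i(0^+)|.$$
The definable function $\Psi'$ tends to $+\infty$ at $0$, so it decreases near $0$. Thus $t\Psi'(t)\le\Psi(t)\le1$ for small $t$. As $|b_i'|\ge|\gamma_i'|/(1+|\gamma|)^2$, differentiating $|F\circ\gamma|$ gives
$$1\le|d_{\gamma(t)}F|\,|\gamma'(t)|\le\tfrac12(\phi(t)+t)\Psi'(t)\le\tfrac12\phi(t)\Psi'(t)+\tfrac12 .$$
Hence $\phi\Psi'\ge1$ near $0$.
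\end{proof}

In the last lemma, $(c)$ is a form of Whitney's $(a)$ condition for the graph of $f$ (compare \cite{loi}). It replaces the horizontally $\cc^1$ property used in \cite{nvv}.

\begin{lem}\label{lem_generic}
Let $f:A\to R^k$ be continuous and definable, let $Z\ne\emptyset$ be a definable set closed in $A$, and let $\sca$ be a stratification of $Z$. Let $F$ be a $\cc^p$ mapping on $A\setminus Z$ that coincides with $f$ on this set. There is a definable $\cc^{p+1}$ submanifold $S$ of $R^n$, open in $Z$, with $\dim(Z\setminus S)<\dim Z$, such that $f_{|S}$ is $\cc^p$ and $B_y:=d_y(f_{|S})\circ P^S_y$ has the following properties.
\begin{enumerate}[(a)]
\item Each connected component of $S$ lies in a stratum, and $B$ vanishes on it either identically or nowhere.
\item There is a definable $\cc^p$ family of orthogonal matrices $Q_y$, $y\in S$, such that the rows of $Q_yB_y$ are pairwise orthogonal.
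\item For each $y\in S$, we have $|d_xF\circ P^S_y-B_y|=o(1+|d_xF|)$ as $x\in A\setminus Z$ tends to $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $l:=\dim Z$. Cell decomposition provides $S$ with all the properties except $(b)$ and $(c)$. We are free to remove from $S$ the closure of a definable set of dimension less than $l$. By definable choice, there is a definable family of orthogonal matrices $Q_y$ such that $Q_yB_yB_y^*Q_y^*$ is diagonal. It is $\cc^p$ outside such a set, which gives $(b)$.

It remains to see that $(c)$ cannot fail at all the points of a nonempty definable open subset $O$ of $S$. If it did, we could choose definably $\lambda(y)>0$ and $w(y,t)\in A\setminus Z$, for $y\in O$ and $0<t<1$, such that $|w(y,t)-y|<t$ and
\begin{equation}\label{eq_bad}
|d_{w(y,t)}F\circ P^S_y-B_y|\ge\lambda(y)(1+|d_{w(y,t)}F|).
\end{equation}
The mapping $H(y,t):=(w(y,t)-y,\,F(w(y,t))-f(y))$ tends to $0$ with $t$, because $f$ is continuous. After shrinking $O$, we may assume that $H$ is $\cc^1$ on some $O\times(0,t_0)$ and that $O$ is the domain of a chart.

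We claim that $\pa_yH(y,t)\to0$ as $t\to0$, for some $y\in O$. Each $|\pa H_j/\pa y_i|(y,t)$ has a limit in $[0,+\infty]$. If the claim were false, definable choice and cell decomposition would give $i$, $j$, a constant $b>0$ and smaller $O$ and $t_0$ such that $|\pa H_j/\pa y_i|\ge b$ on $O\times(0,t_0)$. By the Mean Value Theorem, $H_j(\cdot,t)$ could not tend to $0$ at both ends of a segment parallel to the $y_i$-axis. This proves the claim.

At such a point $y$, we have on $T_yS$
$$d_wF-B_y=d_wF\circ(I-\pa_yw)+\big(\pa_y(F\circ w)-B_y\big)=o(1+|d_wF|)$$
as $t\to0$, which contradicts \eqref{eq_bad}.
\end{proof}

\section{Approximations and truncations}
Our truncations will be performed with the following function.

\begin{lem}\label{lem_theta}
There is a definable $\cc^p$ function $\theta:R\to R$ with $\theta(t)=t$ on $[-1,1]$ and, for all $t$,
$$0\le\theta'(t)\le1,\qquad|\theta(t)|\le\min(|t|,2),\qquad|\theta(t)-t\theta'(t)|\le2.$$
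\end{lem}
\begin{proof}
Take $\theta$ odd and equal to the identity on $[-1,1]$. For $s>0$, put $\theta(1+s):=1+s(1+s^p)^{-1/p}$ if $p$ is finite, and $\theta(1+s):=1+s(1-e^{-1/s})$ if $p=\infty$. This function is $\cc^p$. On $[0,+\infty)$ it is increasing, concave and bounded by $2$, whence the inequalities.
\end{proof}

We can now state the two main theorems. In both of them, $A\subset R^n$ is any definable set, $f:A\to R^k$ is a continuous definable mapping, and $\sca$ is a stratification adapted to $f$.

\begin{thm}\label{A}
For every $\ep\in\D^+(A)$, there is a definable $\cc^p$ mapping $g$ on $A$ such that, for all $x\in A$,
\begin{enumerate}[(i)]
\item $|f(x)-g(x)|<\ep(x)$,
\item $\|d_xg\|\le(1+\ep(x))\,\|d^\sca_xf\|$.
\end{enumerate}
\end{thm}

\begin{thm}\label{B}
There is a definable $\cc^p$ mapping $(x,t)\mapsto g_t(x)$ on $A\times(0,1)$ such that, for all $x\in A$ and $t\in(0,1)$,
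\begin{enumerate}[(i)]
\item $|f(x)-g_t(x)|<t$,
\item $\|d_xg_t\|\le\|d^\sca_xf\|$.
\end{enumerate}
\end{thm}

If $R=\R$ and $f$ is inner Lipschitz, then by \eqref{eq_inner} the first theorem gives \eqref{eq_intro}, and the second one gives \eqref{eq_nvv} with $\mu=0$. The heart of the proof is the smoothing along one manifold.

\begin{pro}\label{pro_step}
Let $f$, $Z$, $F$, $S$ and $B$ be as in Lemma \ref{lem_generic}, and put $X:=(A\setminus Z)\cup S$. Let $\ep\in\D^+(X)$ and let $V$ be a definable open neighborhood of $S$. There is a $\cc^p$ mapping $G$ on $X$ such that $|f-G|<\ep$ on $X$, $G=f$ on $X\setminus V$, $d_yG=B_y$ for $y\in S$, and
$$\|d_xG\|\le(1+\ep(x))\|d_xF\|\qquad\text{for }x\in X\setminus S.$$
\end{pro}
\begin{proof}
As $S$ is closed in $X$, we may assume that the open set $W\supset X\setminus S$ on which $F$ is defined does not meet $\overline S$. Call a component of $S$ \emph{flat} if $B$ vanishes on it. On flat components, we take $Q_y:=I$ and $P_y:=0$. On the other ones, we put $P_y:=P^S_y$. In both cases $B_yP_y=B_y$. With $\pi:U_S\to S$ as in Section \ref{sect_tubes}, set
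$$h:=f\circ\pi,\qquad q:=Q\circ\pi,\qquad v:=F-h,\qquad \eta:=\frac{\ep_{|S}}{6k}.$$
Given $x\in W\cap U_S$, we shall write $y:=\pi(x)$, $C:=d_xF$ and
$$e(x):=|CP_y-B_y|+|d_xh-B_y|+2|d_xq|\,|v(x)|.$$

\smallskip\noindent\emph{Step 1: choice of a tube.}
We attach to each component of $S$ a number $\tau$, a function $\Psi$ of the kind described in Lemma \ref{lem_kurdyka}, and a positive continuous definable function $c$ on this component, in such a way that
\begin{equation}\label{eq_e}
e(x)\le\eta(y)|C|,\qquad |v(x)|<\tau,\qquad \ep(y)\le2\ep(x),
\end{equation}
and
\begin{equation}\label{eq_loj}
\Psi'(|v(x)|)\,|C|\ge c(y)\quad\text{if }v(x)\ne0,
\end{equation}
for all $x\in X\setminus S$ near any given point $y_0$ of the component. The last two conditions of \eqref{eq_e} hold for any $\tau>0$, by continuity of $f$ and $\ep$.

Over a flat component, $h$ and $q$ are constant, so that $e=0$. We take $\tau$ and $\Psi$ from Lemma \ref{lem_kurdyka}, applied to $F$ minus the constant value of $h$, and we put $c(y):=(2+|y|)^{-2}$.

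Over a component which is not flat, property $(c)$ and the continuity of $P$ and $B$ give $|CP_y-B_y|=o(1+|C|)$ as $x\to y_0$. Hence $\liminf|C|\ge|B_{y_0}|>0$. Since $d_xh\to B_{y_0}$ and $v(x)\to0$, it follows that $e(x)=o(|C|)$. We can thus take $\tau:=1$, $\Psi(t):=t$ and $c(y):=|B_y|/2$.

The points of $(X\setminus S)\cap U_S$ at which \eqref{eq_e} or \eqref{eq_loj} fails form a definable set whose closure misses $S$. By Section \ref{sect_tubes} and Lemma \ref{lem_small}, there is therefore a positive $\cc^p$ function $r$ on $S$, with $|dr|\le1$, such that $K^r$ is contained in $V$ and closed in $R^n\setminus\pa S$, $|d\pi|\le2$ on $K^r$, and \eqref{eq_e} and \eqref{eq_loj} hold on $K^r\cap X\setminus S$.

Fix a definable $\cc^p$ function $\beta:R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,+\infty)$. The function $\chi(x):=\beta(|x-y|^2/r(y)^2)$, extended by $0$ outside $U_S$, is $\cc^p$ on $R^n\setminus\pa S$ and equals $1$ on $U^{r/2}$. On $K^r$ we have $|d_x\chi|\le\kappa/r(y)$, where $\kappa:=10\sup|\beta'|$.

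\smallskip\noindent\emph{Step 2: choice of the level of truncation.}
By Lemma \ref{lem_small}, there is a positive $\cc^p$ function $\rho$ on $S$ such that
\begin{equation}\label{eq_rho}
\rho<\Psi(\min(\eta,\tau)),\qquad 2k\Big(\frac{\kappa\rho}{r}+2|d\rho|\Big)\le\eta\,c .
\end{equation}
Put $\delta:=\Psi^{-1}\circ\rho\circ\pi$. This is a positive $\cc^p$ function on $U_S$, and $\delta(x)<\eta(y)$. We claim that on $K^r\cap X\setminus S$
\begin{equation}\label{eq_delta}
\min(|v|,\delta)\le\frac{\rho(y)}{c(y)}|C|,\qquad\text{and}\qquad |d_x\delta|\le\frac{2|d_y\rho|}{c(y)}|C|\ \text{ if }|v|>\delta.
\end{equation}
Indeed, if $m:=\min(|v|,\delta)$ is positive, the concavity of $\Psi$ yields
$$m\Psi'(|v|)\le m\Psi'(m)\le\Psi(m)\le\rho(y).$$
If $|v|>\delta$, then $|d_x\delta|\le2|d_y\rho|/\Psi'(\delta)\le2|d_y\rho|/\Psi'(|v|)$. Both estimates now follow from \eqref{eq_loj}.

\smallskip\noindent\emph{Step 3: definition of $G$.}
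Let $\Theta(z):=(\theta(z_1),\dots,\theta(z_k))$, with $\theta$ given by Lemma \ref{lem_theta}. On $W\cap U_S$, set
$$z:=\frac{qv}{\delta},\qquad w:=\delta\,\Theta(z),\qquad G:=F-\chi\,q^*w,$$
and let $G:=F$ on $W\setminus K^r$. Then $G$ is $\cc^p$ on $W$. We have
\begin{equation}\label{eq_w}
|w|\le|v|,\qquad |w|\le2k\min(|v|,\delta).
\end{equation}
In particular $|G-f|<2k\eta(y)<\ep(x)$ on $K^r\cap X\setminus S$.

Let us extend $G$ across $S$. On the open set $W_0:=\{x\in W\cap U^{r/2}:|v|<\delta\}$, we have $w=qv$ and $\chi=1$, so that $G=h$. By continuity of $f$, there is $r'\in\D^+(S)$ such that $K^{r'}$ is closed in $R^n\setminus\pa S$ and $K^{r'}\cap X\setminus S\subset W_0$. The open set $W':=(W\setminus K^{r'})\cup W_0$ contains $X\setminus S$, and $W'\cap U^{r'}\subset W_0$. Hence $G_{|W'}$ and $h_{|U^{r'}}$ glue into a $\cc^p$ mapping on a neighborhood of $X$, still denoted $G$. For $y\in S$, it satisfies $G(y)=f(y)$ and $d_yG=d_yh=B_y$.

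\smallskip\noindent\emph{Step 4: estimate of the derivative.}
Since $G=F$ off $K^r$, we only have to consider $x\in K^r\cap X\setminus S$. Let $D$ be the diagonal matrix with entries $\theta'(z_i)$, and let $L:=\chi\,q^*Dq$. This matrix is symmetric with eigenvalues in $[0,1]$. From
$$dw=Dq\,dv+D(dq)v+(\Theta(z)-Dz)\,d\delta$$
we get $d_xG=C-L(C-d_xh)-E_1-E_2$, where
$$E_1:=\chi\,q^*D(dq)v+\chi\,(dq)^*w,\qquad E_2:=q^*w\,d\chi+\chi\,q^*(\Theta(z)-Dz)\,d\delta.$$
By \eqref{eq_w}, $|E_1|\le2|d_xq||v|$. The vector $\Theta(z)-Dz$ has norm at most $2k$, and it vanishes if $|v|\le\delta$. Thus \eqref{eq_rho}, \eqref{eq_delta} and \eqref{eq_w} give $|E_2|\le\eta(y)|C|$.

Put $N:=C(I-P_y)$ and $M:=B_y+(I-L)N$. Then
$$C-L(C-d_xh)-M=(I-L)(CP_y-B_y)+L(d_xh-B_y),$$
and consequently
\begin{equation}\label{eq_GM}
|d_xG-M|\le e(x)+|E_2|\le2\eta(y)|C|.
\end{equation}
Now $qM=qB_y+(I-\chi D)qN$. The rows of $qB_y$ are pairwise orthogonal and lie in the image of $P_y$, while those of $qN$ lie in its kernel. Lemma \ref{lem_rows} therefore yields
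$$\|M\|\le\|B_y+N\|=\|C-(CP_y-B_y)\|\le\|C\|+k\eta(y)|C|.$$
Together with \eqref{eq_GM} and \eqref{eq_e}, this shows that
$$\|d_xG\|\le(1+3k\eta(y))\|C\|\le(1+\ep(x))\|C\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $\ep\le1$. The theorem is the case $Z=A$ of the following statement.

\smallskip\noindent$(*)$ \emph{Let $f:A\to R^k$ be continuous and definable, $Z$ a definable set closed in $A$, $V$ a definable open neighborhood of $Z$, and $\sca$ a stratification of $Z$ adapted to $f_{|Z}$. Let $F$ be a $\cc^p$ mapping on $A\setminus Z$, equal to $f$ on this set. Then there is a $\cc^p$ mapping $g$ on $A$ with $|f-g|<\ep$ on $A$, $g=f$ on $A\setminus V$, and}
$$\|dg\|\le(1+\ep)\|dF\|\ \text{ on }A\setminus Z,\qquad\|dg\|\le(1+\ep)\|d^\sca f\|\ \text{ on }Z.$$

We argue by induction on $\dim Z$. If $Z$ is empty, take $g:=F$. Otherwise, let $S$ be given by Lemma \ref{lem_generic}. The set $Z':=Z\setminus S$ is closed in $A$ and has smaller dimension. Apply Proposition \ref{pro_step} on $X=A\setminus Z'$ with the precision $\min(\ep/3,d(\cdot,Z'))$, and let $G$ be the resulting mapping.

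Define $f':=G$ on $X$ and $f':=f$ on $Z'$. This mapping is continuous, because $X$ is open in $A$ and $|f'-f|\le d(\cdot,Z')$. Choose a stratification $\sca'$ of $Z'$ each stratum of which lies in a stratum of $\sca$. The induction hypothesis, applied to $f'$, $Z'$, $V$, $\sca'$, $G$ and $\ep/3$, provides a mapping $g$.

Clearly $|f-g|<\ep$ on $A$ and $g=f$ on $A\setminus V$. On $A\setminus Z$, we have
$$\|dg\|\le(1+\ep/3)^2\|dF\|\le(1+\ep)\|dF\|.$$
The estimate on $Z$ follows from the inequalities $\|dG\|=\|B\|\le\|d^\sca f\|$ on $S$ and $\|d^{\sca'}f'\|\le\|d^\sca f\|$ on $Z'$.
\end{proof}

To remove the factor $1+\ep$, we contract the target slightly. Making room by a contraction is a known device (see \cite{dm}). When $f$ is unbounded, the gain tends to $0$ at infinity, which is why we needed a loss that decays at a prescribed rate.

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{A} to the mapping $(x,t)\mapsto f(x)$ on $A\times(0,1)$, with the strata $Y\times(0,1)$, $Y\in\sca$, and the precision
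$$\eta(x,t):=\frac{t}{2(2+|f(x)|)^3}.$$
Denote the approximation by $G$, and set
$$\Phi_t(z):=z-\frac{tz}{2\sqrt{1+|z|^2}},\qquad g_t(x):=\Phi_t(G(x,t)).$$
Then $|g_t-f|<t/2+\eta<t$. The matrix $d_z\Phi_t$ is symmetric, and its eigenvalues are among the two positive numbers $1-\frac t2(1+|z|^2)^{-1/2}$ and $1-\frac t2(1+|z|^2)^{-3/2}$. At $z=G(x,t)$ we have $\sqrt{1+|z|^2}\le2+|f(x)|$, so that $|d_z\Phi_t|\le1-\eta(x,t)$. By \eqref{eq_norms},
\begin{equation}\label{eq_strict}
\|d_xg_t\|\le(1-\eta(x,t)^2)\,\|d^\sca_xf\|,
\end{equation}
which gives $(ii)$.
\end{proof}

\begin{rem}
If $f$ takes its values in a definable $\cc^{p+1}$ submanifold $N$ of $R^k$, then $g$ can be taken with values in $N$ in Theorem \ref{A}. Indeed, assume $\ep\le1$. Lemma \ref{lem_small} gives $\ep'\in\D^+(A)$, $\ep'\le\ep/3$, such that on $\bou(f(x),\ep'(x))$ the closest point retraction onto $N$ is defined and has derivative of norm at most $1+\ep(x)/3$. We compose it with an approximation of precision $\ep'$.
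\end{rem}

Let us turn to $\cc^\infty$ approximations. If a structure on $\R$ admits $\cc^\infty$ cell decomposition and is not polynomially bounded, Theorems \ref{A} and \ref{B} already cover $p=\infty$. The next corollary includes the polynomially bounded case and sharpens \cite[Corollary 4.4]{nvv}.

\begin{cor}\label{cor_smooth}
Assume that $R=\R$ and that $\D$ admits $\cc^\infty$ cell decomposition. Let $A$, $f$ and $\sca$ be as in Theorem \ref{A}, and let $\ep,\mu\in\D^+(A)$. There is a definable $\cc^\infty$ mapping $g$ on $A$ such that, on $A$,
$$|f-g|<\ep,\qquad|dg|\le\max\big((1+\ep)|d^\sca f|,\ \mu\big).$$
If $\inf\ep>0$, the factor $1+\ep$ can be omitted.
\end{cor}
\begin{proof}
Let $b$ stand for $(1+\ep)|d^\sca f|$ in the first case and for $|d^\sca f|$ in the second one. Theorem \ref{A} applied with $\ep/2$, respectively \eqref{eq_strict} for a small $t$, provides a $\cc^1$ mapping $G$ and $\sigma\in\D^+(A)$, $\sigma<1$, such that $|f-G|<\ep/2$ and $|dG|\le(1-\sigma)b$. By Lemma \ref{lem_small} and (E2), there is a $\cc^\infty$ mapping $g$ with $|g-G|_1<\min(\ep/2,\sigma\mu)$ on $A$. Then $|dg|\le(1-\sigma)b+\sigma\mu\le\max(b,\mu)$.
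\end{proof}

\subsection{Keeping the Lipschitz constant}
We now consider the euclidean distance on $A$. We shall use the definable Kirszbraun theorem \cite{AF}: every definable $L$-Lipschitz mapping $A\to R^k$ has a definable $L$-Lipschitz extension to $R^n$.

\begin{cor}\label{cor_lip}
Let $f:A\to R^k$ be definable and $L$-Lipschitz, let $\sca$ be adapted to $f$, and let $t>0$. There is a definable $L$-Lipschitz $\cc^p$ mapping $g:R^n\to R^k$ such that $|f-g|<t$ and $\|dg\|\le\|d^\sca f\|$ on $A$.

If $R=\R$ and $\D$ admits $\cc^\infty$ cell decomposition, there is also a definable $L$-Lipschitz $\cc^\infty$ mapping $g:\R^n\to\R^k$ such that $|f-g|<t$ on $A$.
\end{cor}
\begin{proof}
Extend $f$ to $R^n$ with the same constant, and complete $\sca$ to an adapted stratification of $R^n$. Then $|d^\sca f|\le L$ everywhere, and the first assertion follows from Theorem \ref{B} and the Mean Value Theorem. For the second one, we may assume $L>0$, and we apply Corollary \ref{cor_smooth} with $\mu=L$.
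\end{proof}

For real valued functions, the precision may be variable. The proof combines a sup-convolution and an inf-convolution, following Lasry and Lions \cite{ll}, and Bernard \cite{bernard} for subsolutions of Hamilton--Jacobi equations. We let the parameter depend on the point, which keeps the construction definable.

\begin{thm}\label{thm_scalar}
Let $U\subset R^n$ be open and let $f:U\to R$ be a definable function which is $L$-Lipschitz on every ball contained in $U$. For every $\ep\in\D^+(U)$, there is a definable $\cc^1$ function $g$ on $U$, with locally Lipschitz derivative, such that $|f-g|<\ep$ and $|dg|\le L$.
\end{thm}
\begin{proof}
We may assume $L=1$. Say that $t\in\D^+(U)$ is \emph{small} if it is $\cc^2$ and satisfies $|dt|\le1$, $t<\ep$ and $4t<d(\cdot,R^n\setminus U)$. Lemma \ref{lem_small} provides such functions. Let $t$ be small, and let $u$ be definable and $1$-Lipschitz on the balls of $U$. Set
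$$\phi_z(x):=u(z)+\frac{|x-z|^2}{2t(x)}+\frac{t(x)}2,\qquad E_tu(x):=\min_{|z-x|\le t(x)}\phi_z(x).$$
Since $\phi_z(x)\ge u(z)+|x-z|$, we have $u\le E_tu\le u+t/2$.

When $z$ moves away from $x$ along a ray, $\phi_z(x)$ is nondecreasing for $t(x)\le|z-x|\le4t(x)$. Hence, for $x$ close to a given point $x_0$,
\begin{equation}\label{eq_local}
E_tu(x)=\min_{z\in K}\phi_z(x),\qquad K:=\overline{\bou(x_0,2t(x_0))}.
\end{equation}
The first two derivatives of the $\phi_z$, $z\in K$, are uniformly bounded near $x_0$. Thus $E_tu$ is continuous, and $E_tu-c|\cdot|^2$ is concave near $x_0$ for some constant $c$.

Let $z$ realize the minimum defining $E_tu(x)$, and put $\xi:=(x-z)/t(x)$, so that $|\xi|\le1$. Then
\begin{equation}\label{eq_grad}
\nabla\phi_z(x)=\xi+\tfrac12(1-|\xi|^2)\nabla t(x),
\end{equation}
and this vector has norm at most $|\xi|+\frac12(1-|\xi|^2)\le1$. On a segment of $U$, the definable function $E_tu$ is differentiable at all but finitely many points. By \eqref{eq_local}, $\phi_z$ touches it from above at $x$, so its derivative along the segment is at most $1$ in absolute value. Hence $E_tu$ is $1$-Lipschitz on the balls of $U$.

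We now take $u:=-E_t(-f)$. This function is $1$-Lipschitz on the balls of $U$, and $f-t/2\le u\le f$. Let $2r(x)$ be the supremum of the numbers $a\in(0,1]$ such that $\bou(x,a)\subset U$ and $u+|\cdot|^2/a$ is convex on $\bou(x,a)$. By the above, $r$ is locally bounded away from zero. Choose a small function $s<r/4$ and put $g:=E_su$. Then $|f-g|<\ep$, and $g$ is $1$-Lipschitz on the balls of $U$.

It remains to check the regularity of $g$ near a point $x_0$. Let $\phi_z$ and $K$ now refer to $u$ and $s$. For $x$ near $x_0$, we have $1/(2s(x))\ge2/r(x_0)$, so that $z\mapsto\phi_z(x)-|z|^2/r(x_0)$ is convex on $K$. Therefore, if $z$ and $z'$ realize the minimum \eqref{eq_local} at two such points $x$ and $x'$,
$$\frac{2|z-z'|^2}{r(x_0)}\le(\phi_{z'}-\phi_z)(x)-(\phi_{z'}-\phi_z)(x')\le c'|z-z'|\,|x-x'|$$
for some constant $c'$. The last inequality holds because \eqref{eq_grad} is $\cc^1$ in $(x,z)$. The minimizer $z(x)$ is thus unique and Lipschitz near $x_0$. Finally,
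$$\phi_{z'}(x')-\phi_{z'}(x)\le g(x')-g(x)\le\phi_z(x')-\phi_z(x)$$
shows that $g$ is differentiable at $x$ with gradient $\nabla\phi_{z(x)}(x)$, which is locally Lipschitz.
\end{proof}

\begin{cor}\label{cor_scalar}
Let $f:A\to R$ be definable and $L$-Lipschitz, and let $\ep\in\D^+(A)$. There is a definable $L$-Lipschitz function $g$ on $R^n$, of class $\cc^1$ near $A$, such that $|f-g|<\ep$ on $A$.
\end{cor}
\begin{proof}
Extend $f$ to $R^n$ with the same constant, and let $\zeta$ be given by Lemma \ref{lem_small} for $\eta=\ep$. Apply Theorem \ref{thm_scalar} on $U:=\{\zeta>0\}$ with the precision $\zeta$, and put $g:=f$ outside $U$. This function is continuous on $R^n$. Every segment splits into finitely many points and intervals, each lying in $U$ or in its complement, and $g$ is $L$-Lipschitz on each of them.
\end{proof}

\subsection{Sharpness}
In this subsection $R=\R$. The first two examples use the following fact. If $f$ grows along a line or a segment at least as fast as $g$, and if $f-g$ tends to $0$ at both ends, then $f=g$ there. In these two examples, $g$ need not be definable.

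\begin{exa}\label{ex_pointwise}
\emph{The factor $1+\ep$ cannot be removed from \eqref{eq_intro}.} Let $f(x):=x+\max(x,0)$ and $\ep(x):=1/(1+x^2)$ on $\R$. A $\cc^1$ function with $|f-g|<\ep$ and $|g'|\le\mathring L_f$ would be equal to $f$, which is not differentiable.
\end{exa}

\begin{exa}\label{ex_lip}
\emph{Corollary \ref{cor_scalar} fails for mappings and for $\cc^2$ approximations.} On $\R^2$, take $f(x):=(x_1,|x_2|)$ and $\ep(x):=1/(1+|x|^2)$. If $g$ is $1$-Lipschitz and $|f-g|<\ep$, then $g_1=x_1$. This forces $g_2$ to be constant on horizontal lines, whence $g=f$.

Next, on $A:=\R\times(1,2)$, let $f$ be the distance to $(-\infty,0]\times\{0\}$, and let $\ep(x):=(x_2-1)(2-x_2)$. Thus $f=x_2$ for $x_1\le0$ and $f=|x|$ for $x_1\ge0$, and $f$ is not $\cc^2$. Each point of $A$ lies on a segment that joins the two sides of the strip and along which $f$ has slope $1$. Again, the only $1$-Lipschitz function $g$ with $|f-g|<\ep$ is $f$.

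Adding dummy variables and zero components, we conclude that for $n\ge2$ the Lipschitz constant can be kept for all $A$, $f$ and $\ep$ if and only if $k=p=1$.
\end{exa}

\begin{exa}
\emph{The function $\mu$ of Corollary \ref{cor_smooth} is needed in every polynomially bounded structure.} Let $f(x):=\max(x,0)$. A definable $\cc^\infty$ function on $\R$ satisfying \eqref{eq_intro} is constant on $(-\infty,0)$, hence on $\R$ by quasianalyticity \cite{miller_qa}. It is therefore not at bounded distance from $f$. Among the structures with $\cc^\infty$ cell decomposition, Theorems \ref{A} and \ref{B} thus hold for $p=\infty$ exactly in those that are not polynomially bounded.
\end{exa}

\begin{rem}\label{rem_partition}
The partitions of unity of \cite[Theorem 4.2]{nvv} satisfy $|\nabla\varphi_S|\le\mu/d(\cdot,S)$ with a constant $\mu$. In a polynomially bounded structure, this constant cannot be replaced with an arbitrary positive continuous definable function. Indeed, take $S:=(0,1)\times\{0\}$ in $(0,1)\times\R$ and $\mu(s,t):=s$. We would get a definable $\cc^1$ function $\varphi$ with $\varphi(s,0)=1$, $\varphi(s,1)=0$ and $|t\,\pa_t\varphi|\le s$. The least $t>0$ at which $\varphi(s,t)=\frac12$ would then be a positive definable function of $s$ bounded by $e^{-1/(2s)}$, which is impossible.
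\end{rem}

\begin{thebibliography}{99}
\bibitem{AF} M. Aschenbrenner, A. Fischer, \emph{Definable versions of theorems by Kirszbraun and Helly}, Proc. Lond. Math. Soc. 102 (2011), 468--502.
\bibitem{bernard} P. Bernard, \emph{Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 445--452.
\bibitem{bhatia} R. Bhatia, \emph{Matrix analysis}, Graduate Texts in Mathematics 169, Springer, 1997.
\bibitem{coste} M. Coste, \emph{An introduction to o-minimal geometry}, Dip. Mat. Univ. Pisa, 2000.
\bibitem{cr} M.-O. Czarnecki, L. Rifford, \emph{Approximation and regularization of Lipschitz functions: convergence of the gradients}, Trans. Amer. Math. Soc. 358 (2006), 4467--4520.
\bibitem{dm} R. Deville, C. Mudarra, \emph{Approximation of Lipschitz functions preserving boundary values}, arXiv:1810.04205.
\bibitem{dries} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.
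\bibitem{dl} D. Drusvyatskiy, M. Larsson, \emph{Approximating functions on stratified sets}, arXiv:1207.5258.
\bibitem{escribano} J. Escribano, \emph{Approximation theorems in o-minimal structures}, Illinois J. Math. 46 (2002), 111--128.
\bibitem{fischer} A. Fischer, \emph{Definable smoothing of Lipschitz continuous functions}, Illinois J. Math. 52 (2008), 583--590.
\bibitem{fischer_exp} A. Fischer, \emph{Smooth functions in o-minimal structures}, Adv. Math. 218 (2008), 496--514.
\bibitem{kurdyka} K. Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier 48 (1998), 769--783.
\bibitem{ll} J.-M. Lasry, P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.
\bibitem{loi} T. L. Loi, \emph{Verdier and strict Thom stratifications in o-minimal structures}, Illinois J. Math. 42 (1998), 347--356.
\bibitem{miller} C. Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc. 122 (1994), 257--259.
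\bibitem{miller_qa} C. Miller, \emph{Infinite differentiability in polynomially bounded o-minimal structures}, Proc. Amer. Math. Soc. 123 (1995), 2551--2555.
\bibitem{nvv} N. Nguyen, A. Valette, G. Valette, \emph{Inner Lipschitz approximation in o-minimal structures}, arXiv:2603.06443.
\bibitem{tham} A. Thamrongthanyalak, \emph{Definable smoothing of continuous functions}, Illinois J. Math. 57 (2013), 801--815.
\bibitem{vv} A. Valette, G. Valette, \emph{Approximations in globally subanalytic and Denjoy--Carleman classes}, Adv. Math. 385 (2021), 107764.
\end{thebibliography}

\end{document}
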